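\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The logarithmic Sobolev constant is hard to compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the computation of the logarithmic Sobolev constant $\alpha$ of a finite reversible Markov chain. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm finds $\alpha$ within a factor $1+\epsilon$ in time polynomial in the size of the chain and $1/\epsilon$, and no polynomial time algorithm decides whether $\alpha$ equals half the spectral gap. Both statements hold for random walks on graphs with polynomially bounded integer weights. The proof rests on an entropy functional that has an almost perfectly flat circle of minimizers, although nearly all of their mass sits on very few states.
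\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a finite set and let $\nu$ be a symmetric irreducible matrix of non-negative integers indexed by $V$. Put $\nu(x)=\sum_y\nu(x,y)$ and $|\nu|=\sum_x\nu(x)$. The kernel $K(x,y)=\nu(x,y)/\nu(x)$ is reversible with respect to $\pi(x)=\nu(x)/|\nu|$. Set
\[
 \cE(f,f)=\frac1{2|\nu|}\sum_{x,y}[f(x)-f(y)]^2\nu(x,y),\qquad
 \Ent_\pi(g)=\pi(g\log g)-\pi(g)\log\pi(g).
\]
The spectral gap and the logarithmic Sobolev constant are
\[
 \lambda=\inf_f\frac{\cE(f,f)}{\Var_\pi(f)},\qquad
 \alpha=\inf_f\frac{\cE(f,f)}{\Ent_\pi(f^2)},
\]
where $f\ge0$ is non-constant. One always has $\alpha\le\lambda/2$. Equality holds exactly when $\|e^{-t(I-K)}\|_{2\to q}\le1$ for all $t\ge0$ and $2\le q\le1+e^{2\lambda t}$, as for the Gaussian semigroup \cite{G75,DS96}.

For birth and death chains, Chen and Saloff-Coste \cite{CS14} compute $\lambda$ by an iteration that gains one binary digit per step. For general reversible chains, linear algebra gives $\lambda$ in time polynomial in the size of the input and the number of digits required. The constant $\alpha$ gives sharper information on mixing, as it determines the $L^2$ mixing time up to a factor of order $\log\log(1/\min\pi)$ \cite{DS96}. Saloff-Coste \cite[Section 2.2.2]{SC97} asked whether it can be computed or estimated. Chen, Liu and Saloff-Coste \cite{CLS08} asked when $\alpha=\lambda/2$. Our main result bears on both questions.

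\begin{thm}[Reduction from cliques]\label{t-main}
There are a constant $C$ and a polynomial time algorithm with the following property. Its input is a graph $G$ on $N\ge C$ vertices and an integer $2\le\kappa\le\log\log N/\log\log\log N$. Its output is a matrix $\nu$ as above, with $|\nu|\le N^C$, such that
\begin{itemize}
\item[(1)] if $G$ has no clique of size $\kappa$, then $\alpha=\lambda/2$;
\item[(2)] if $G$ has a clique of size $\kappa$, then $\alpha\le(1-N^{-C})\lambda/2$.
\end{itemize}
\end{thm}

The basic hypothesis of parameterized complexity, $\mathrm{FPT}\ne\mathrm{W}[1]$, states that cliques of size $\kappa$ cannot be detected in time $h(\kappa)N^{O(1)}$ for any computable $h$ \cite{DF95}.

\begin{cor}[Hardness]\label{c-main}
Assume that $\mathrm{FPT}\ne\mathrm{W}[1]$.
\begin{itemize}
\item[(1)] No algorithm finds $\alpha$ within a factor $1+\epsilon$ in time $(|\nu|/\epsilon)^{O(1)}$.
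\item[(2)] No algorithm decides whether $\alpha=\lambda/2$ in time $|\nu|^{O(1)}$.
\end{itemize}
\end{cor}

Under this hypothesis, then, an iteration with steps of polynomial cost cannot converge to $\alpha$ on all chains at a uniform exponential rate, or even at a uniform polynomial rate. The Exponential Time Hypothesis, whose present status is discussed in \cite{MIT26}, is not used. We do not prove NP-hardness, and the theorem says nothing about a fixed accuracy $\epsilon$.

Earlier work has produced exact values and bounds. The equality $\alpha=\lambda/2$ was proved for even cycles by Chen and Sheu \cite{CSh03}, for the $5$-cycle in \cite{CLS08}, and for all cycles of length at least $4$ by Frank and Ivanisvili \cite{FI26}. Faust and Fawzi \cite{FF24} gave a hierarchy of semidefinite programs converging to $\alpha$, without a rate. Gautier, Hein and Tudisco \cite{GHT20} obtained lower bounds from a nonlinear power method. Hypercontractive norms of general matrices are known to be hard to approximate \cite{BBH12,BGG18}, but those results do not concern Markov semigroups. We know of no earlier hardness result for $\alpha$.

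Here is the idea of the proof. On a cycle of length $J$, a slightly supercritical entropy functional has a circle of near minimizers, along which it varies by $O(2^{-J})$. We add states of very small mass that cancel this variation up to $2^{-M}$, where $M$ is exponential in $J$. Each factor in a product of such systems stores about $\log M$ bits in its phase, while it multiplies the number of states that matter only by a power of $\log M$. Polynomially many states can therefore hold the names of $\kappa$ vertices. A second layer of light states checks adjacency. In lattice models the variation along the circle is called the Peierls--Nabarro barrier, and it can be removed by changing the nonlinearity \cite{DK06}. Here the nonlinearity is prescribed, and only masses and conductances can be chosen.

Section \ref{s-sys} introduces systems with a potential and three operations on them. Section \ref{s-flat} constructs the flat circle. Section \ref{s-clique} proves Theorem \ref{t-main} and Corollary \ref{c-main}, and closes with a remark on birth and death chains. Two Fourier estimates are left to the appendix.

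\section{Systems with a potential}\label{s-sys}

\subsection{Basic setup}
A \emph{system} $S=(V,\mu,H)$ consists of a finite set, a positive measure and a matrix $H$ that is self-adjoint on $\ell^2(\mu)$ and non-positive off the diagonal. Its conductances are $c(x,y)=-\mu(x)H(x,y)$ for $x\ne y$, so that
\[
 \langle f,Hf\rangle=\frac12\sum_{x\ne y}c(x,y)[f(x)-f(y)]^2+\mu(f^2H\one).
\]
For $f\ge0$, set
\[
 \cF(f)=\langle f,Hf\rangle-\tfrac12\Ent_\mu(f^2),\qquad \cR(f)=\cF(f)/\mu(f^2).
\]
The functional $\cF$ is homogeneous of degree $2$. A \emph{unit function} is a non-negative $f$ with $\|f\|^2=\mu(f^2)=1$, and $e(S)$ is the minimum of $\cF$ over unit functions. We write $\hat f=f/\mu(f^2)^{1/2}$. When complex functions occur, $\langle\cdot,\cdot\rangle$ is bilinear, and $\cR$ and $\hat f$ are continued analytically. A \emph{positive functional} is a map $q(f)=\sum_xq(x)f(x)$ with all $q(x)\ge0$.

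\subsection{Products}
The system $S^k$ on $V^k$ has the product measure, and its matrix is the sum of the copies of $H$ acting on the coordinates. The next lemma is the usual tensorization argument \cite{G75}, with the remainder kept.

\begin{lem}\label{l-prod}
Let $P\ge2$, $\xi\ge0$, and let $\cM$ be a compact set of unit functions bounded below by $1/P$. Suppose that $|V|\le P$, that $\mu\ge1/P$, that the pairs with $c(x,y)\ge1/P$ connect $V$, and that
$\cF(f)\ge P^{-1}\operatorname{dist}(f,\cM)^2-\xi$ for all unit $f$. Then, for each unit $F$ on $V^k$, there are $f_1,\dots,f_k\in\cM$ such that
\[
 \cF(F)\ge(18kP^5)^{-1}\|F-f_1\otimes\cdots\otimes f_k\|^2-k\xi.
\]
If $F$ is symmetric, the $f_i$ can be taken equal.
\end{lem}
\begin{proof}
Single out coordinate $i$ and write $F(x,\cdot)=g(x)F_x$ with unit functions $g$ and $F_x$. Then
\[
 \cF(F)=\cF(g)+\sum_x\mu(x)g(x)^2\cF(F_x)+\frac12\sum_{x\ne y}c(x,y)g(x)g(y)\|F_x-F_y\|^2.
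\]
By induction, $\Delta=\cF(F)+k\xi\ge0$, and the last term is at most $\Delta$. Also, a point $f_i\in\cM$ nearest to $g$ satisfies $\|g-f_i\|^2\le P\Delta$. If $F$ is symmetric, $g$ does not depend on $i$.

Two unit functions are at distance at most $\sqrt2$, so we may assume $\Delta\le1/(4P^4)$. Then $g\ge1/(2P)$. Summing along paths gives $\|F_x-F_y\|\le2P^{5/2}\sqrt\Delta$ for all $x,y$. If $\Pi_i$ is the orthogonal projection onto $f_i$ in coordinate $i$, it follows that $\|F-\Pi_iF\|^2\le9P^5\Delta$. These projections commute, so $1-\langle F,\bigotimes f_i\rangle^2\le9kP^5\Delta$. As the inner product lies in $[0,1]$, this proves the lemma.
\end{proof}

\subsection{Light states}
Let $(q_y)_{y\in Y}$ be positive functionals on $V$. To \emph{attach} them with masses $w_y>0$ and rate $\omega$ means to form the system on $V\cup Y$ with measure $(\mu,w)$ and quadratic form
\[
 (f,v)\mapsto\langle f,Hf\rangle+\omega\sum_yw_y\bigl(v_y^2-2v_yq_y(f)\bigr).
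\]
Write $\|v\|^2=\sum w_yv_y^2$. For unit $f$, the new functional is $\cF(f)+\Phi(f,v)$, where
\[
 \Phi(f,v)=\sum_yw_y\bigl(\omega v_y^2-2\omega v_yq_y(f)-v_y^2\log v_y\bigr)+\tfrac12(1+\|v\|^2)\log(1+\|v\|^2).
\]
Set $\psi_\omega(u)=(\omega-\frac12)u^2+u^2\log u$.

\begin{lem}\label{l-light}
Suppose that each $q_y$ has norm at most $Q\ge1$ on $\ell^2(\mu)$, that $W=\sum w_y\le Q^{-2}$, and that $\omega\ge2+\log(1/\min w)$. Then $\Phi(f,\cdot)$ has a unique minimizer $v(f)\ge0$, and
\begin{align}
 &\Phi(f,v)\ge\Phi(f,v(f))+\tfrac\omega2\|v-v(f)\|^2,\label{e-convex}\\
 &\Phi(f,v(f))=-\sum_yw_y\psi_\omega(q_y(f))+O(WQ^4/\omega+W^2Q^4).\label{e-value}
\end{align}
Moreover, $\|v(f)\|=O(\sqrt WQ^2)$ and $\|v(f)-v(f')\|\le2\|f-f'\|$.
\end{lem}
\begin{proof}
The gradient of $\Phi(f,\cdot)$ in $\ell^2(w)$ has entries
\begin{equation}\label{e-grad}
 2\omega(v_y-q_y(f))-2v_y\log v_y+v_y\log(1+\|v\|^2).
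\end{equation}
The Hessian is a non-negative operator of rank one plus the diagonal operator with entries
\[
 2\omega-2+\log\frac{1+\|v\|^2}{v_y^2}\ge2\omega-2+\log w_y\ge\omega.
\]
This gives \eqref{e-convex} and $\|v(f)-v(f')\|\le2\|q(f)-q(f')\|\le2\|f-f'\|$. At $v=q(f)$, the gradient has norm $O(\sqrt WQ^2)$ and the value is $-\sum w_y\psi_\omega(q_y(f))+O(W^2Q^4)$. Strong convexity gives the remaining claims.
\end{proof}

\subsection{From systems to Markov chains}
A potential can be imitated by jumps to one very heavy state.

\begin{lem}\label{l-chain}
For every integer $C\ge1$ there is $C'$ such that the following holds for large $N$. Let $S$ satisfy
\[
 \mu\ge N^{-C},\quad\mu(V)\le2,\quad|H(x,y)|\le N^C,\quad H\one\ge-C\log N,\quad|e(S)|\ge N^{-C}.
\]
From $\mu$ and $H$, known to $O(\log N)$ digits, one can compute in time $N^{O(1)}$ a matrix $\nu$ with $|\nu|\le N^{C'}$ such that $\alpha=\lambda/2$ if $e(S)>0$, and $\alpha\le(1-N^{-C'})\lambda/2$ if $e(S)<0$.
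\end{lem}
\begin{proof}
Put $\gamma=N^{-C}$ and let $s$ be a sufficiently high power of $1/N$. Add a state $o$, and let $\pi$ be the probability on $V\cup\{o\}$ that equals $s\mu$ on $V$. With $r=H\one+\frac12\log(1/s)\ge2$, set
\[
 \cE_*(f,f)=\frac s2\sum_{x\ne y}c(x,y)[f(x)-f(y)]^2+s\mu\bigl(r[f-f(o)]^2\bigr).
\]
Let $\alpha_*$ and $\lambda_*$ be the constants of $(\cE_*,\pi)$. Since $\Var_\pi(f)\le\pi([f-f(o)]^2)$, we have $\lambda_*\ge2$.

Suppose that $e(S)\le-\gamma$. Extend a minimizer $f$ by $f(o)=0$. Then $\cE_*(f,f)-\frac12\Ent_\pi(f^2)=se(S)$ and $\Ent_\pi(f^2)=O(s\log N)$. Hence $\alpha_*\le\frac12-\gamma^2$.

Suppose that $e(S)\ge\gamma$. Let $f\ge0$ satisfy $\pi(f^2)=1$, and put $a=s\mu(f^2)$. Expand the square in $\cE_*$ and apply the Cauchy--Schwarz inequality to the cross term. This gives
\[
 \cE_*(f,f)-\tfrac12\Ent_\pi(f^2)\ge\gamma a-\tfrac12\bigl(a\log a+(1-a)\log(1-a)\bigr)-O(\sqrt s\max r),
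\]
which is non-negative if $a\ge s^{1/4}$. If $a<s^{1/4}$, then $u=f/f(o)$ satisfies $u^2\le4N^Cs^{-3/4}$. Taylor's formula at $1$ gives $u^2\log u^2-u^2+1\le(2+\log^+u^2)(u-1)^2$. Therefore
\begin{align*}
 \Ent_\pi(f^2)&\le f(o)^2\pi(u^2\log u^2-u^2+1)\\
 &\le\bigl(2+\log(4N^Cs^{-3/4})\bigr)s\mu([f-f(o)]^2)\le2\cE_*(f,f).
\end{align*}
Thus $\alpha_*\ge\frac12$.

Divide $\cE_*$ by an integer $R=N^{O(1)}$ exceeding all total jump rates, and add holding to obtain a kernel. Round its symmetric weights to multiples of a high power of $1/N$. Every state is joined to $o$ by a weight at least $N^{-O(1)}$. So the rounding changes the measure and the Dirichlet form by factors $1+o(\gamma^2)$. The same then holds for the variance and for the entropy, since $\Ent_\pi(g)=\min_{t>0}\pi(g\log(g/t)-g+t)$.

Let $K_0$ be the resulting kernel and put $\tau=(1-\gamma^2)/(2R)$. Then $\lambda(K_0)\ge2\tau$. Moreover, $\alpha(K_0)\ge\tau$ if $e(S)>0$, and $\alpha(K_0)\le(1-\gamma^2/2)\tau$ if $e(S)<0$. Let $K_1$ be the two-point kernel that changes state with probability $\tau$, and take $K=\frac12(K_0\otimes I+I\otimes K_1)$. The two-point inequality and tensorization \cite{G75,DS96} give $\lambda(K)=\tau$ and $\alpha(K)=\frac12\min\{\alpha(K_0),\tau\}$. Clearing denominators yields $\nu$.
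\end{proof}

\section{A flat circle of minimizers}\label{s-flat}
The goal of this section is the following proposition. Its main feature is the contrast between the size of $V_0$, a power of $\log M$, and the error $2^{-M}$.

\begin{prop}\label{p-flat}
There is a constant $C_0$ such that, for every large integer $M$, there is a system $S_M$ on a disjoint union $V=V_0\cup\Theta$, where $\Theta$ consists of the multiples of $2\pi/M^2$ modulo $2\pi$, with the following properties. Put $B=(\log M)^{C_0}$ and $\eta=\mu(\Theta)$.
\begin{itemize}
\item[(1)] We have $\mu(V_0)=1$, $\mu\ge1/B$ on $V_0$, $M^{-C_0}\le\eta\le M^{-2}$, and $\mu\ge\eta/(3M^2)$ on $\Theta$. Also $H\one\ge-1$, $\sum_y|H(x,y)|\le M^{C_0}$, and the pairs with $c(x,y)\ge M^{-C_0}$ connect $V$.
\item[(2)] There is a continuous $2\pi$-periodic family of unit functions $f_\phi$ with $1/C_0\le f_\phi\le C_0$ and $\cF(f_\phi)\le2^{-M}$, such that every unit $f$ satisfies
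\[
 \cF(f)\ge M^{-C_0}\min_\phi\|f-f_\phi\|^2-2^{-M}.
\]
\item[(3)] There are $b\in[\frac13,\frac9{20}]$ and positive functionals $q_\theta$, $\theta\in\Theta$, such that
\[
 |q_\theta(f_\phi)-\chi(\theta-\phi)|\le2^{-M},\qquad\chi(x)=1-b+b\cos x.
\]
Moreover, $q_\theta(\one)\le1$, and $q_\theta(x)/\mu(x)$ is at most $B$ on $V_0$ and at most $B\eta^{-1/2}$ on $\Theta$.
\item[(4)] The data $\mu,H,b,q_\theta$ can be computed to $d$ digits in time $(Md)^{O(1)}$.
\end{itemize}
\end{prop}

We use the holomorphic implicit function theorem in its usual quantitative form. Suppose that a holomorphic function is bounded by $P\ge2$ on a ball of radius $1/P$. Suppose that, at the center, its Hessian has an inverse of norm at most $P$ and its gradient has norm $\gamma$, smaller than a suitable fixed power of $1/P$. By Cauchy's estimates, Newton's map with frozen Hessian is then a contraction near the center. It yields a locally unique critical point within distance $2P\gamma$, depending holomorphically on parameters. The critical value differs from the value at the center by at most $P^{O(1)}\gamma^2$.

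\subsection{The cycle}
Consider the multiples of $2\pi/J$ modulo $2\pi$, with the uniform probability $\mu$. Let $\cL$ be the nearest neighbor Laplacian, scaled to have eigenvalues $\lambda_j=\sin^2(\pi j/J)/\sin^2(\pi/J)$. For $u$ of mean zero, put $\|u\|_{\cL}^2=\langle\bar u,\cL u\rangle$. Since $\sum_{j\ne0}1/\lambda_j$ is bounded, $\|u\|_\infty=O(\|u\|_{\cL})$ uniformly in $J$. Define
\[
 Z(g)=(Z_+(g),Z_-(g)),\qquad Z_\pm(g)=\frac{\mu(g^2e^{\pm ix})}{2\mu(g^2)}.
\]

\begin{lem}\label{l-cycle}
There is $r_0>0$ such that, for all small $t>0$ and large $J$, one can choose $s=O(t^2)$ and $e_0\le0$ for which the system with $H=(1-s)\cL-e_0I$ has the following properties.
\begin{itemize}
\item[(1)] There is a holomorphic family $g_z$, $|z_\pm|<r_0$, with $\mu(g_z)=1$, $Z(g_z)=z$ and
\[
 g_z(x)=1+z_+e^{-ix}+z_-e^{ix}+O(|z|^2).
\]
It is real when $z_-=\bar z_+$ and commutes with the symmetries of the cycle. With $\Lambda(z)=\cR(g_z)$, the function $g_z$ is a critical point of $\cR-\nabla\Lambda(z)\cdot Z$, and $\nabla\Lambda(z)=O(|z|)$.
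\item[(2)] We have $\Lambda(z)=p(z_+z_-)+O(2^{-J})$, where $p$ is holomorphic, $p(t^2)=p'(t^2)=0$ and $p''(t^2)\ge\frac14$.
\item[(3)] Put $z(\phi)=(te^{i\phi},te^{-i\phi})$. There is $c_t>0$, independent of $J$, such that every unit $g$ satisfies
\[
 \cF(g)\ge c_t\min_{\phi\in\mathbb R}\|g-\hat g_{z(\phi)}\|^2-O(2^{-J}).
\]
\end{itemize}
\end{lem}
\begin{proof}
This is a Lyapunov--Schmidt reduction. Take first $e_0=0$ and treat $s$ as a parameter. On a fixed ball for $\|\cdot\|_{\cL}$, the function
\[
 \cR(1+u)=\langle u,((1-s)\cL-I)u\rangle+O(\|u\|_{\cL}^3)
\]
is holomorphic and bounded uniformly in $J$. Let $h$ be the part of $u$ orthogonal to $e^{\pm ix}$. Then $(Z(1+u),h)$ are holomorphic coordinates on a fixed ball. At the origin the Hessian is block diagonal, and its $h$-block is uniformly positive definite. Solving $\partial_h\cR=0$ gives $h=h(z,s)=O(|z|^2)$. This proves (1), the symmetries being consequences of uniqueness.

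By rotation invariance, the Taylor series of $\Lambda$ contains $z_+^jz_-^l$ only if $J$ divides $j-l$. The terms with $j\ne l$ have degree at least $J$. After $r_0$ is decreased, they sum to $O(2^{-J})$. The other terms form a function
\[
 p_s(y)=-2sy+\gamma(s)y^2+O(y^3),\qquad y=z_+z_-.
\]
Lemma \ref{l-FI} gives $\gamma(0)\ge4/15$. So $p_s''\ge\frac14$ for real $(y,s)$ in a fixed neighborhood of $0$, and $p_s'(t^2)=0$ has a real solution $s=O(t^2)$. Taking $e_0=p_s(t^2)\le p_s(0)=0$ proves (2).

For (3), let $E=\langle g,\cL g\rangle$. If $E$ exceeds a small absolute constant, Lemma \ref{l-FI} bounds $\cF(g)$ below by a positive constant, provided $t$ is small. Otherwise $g/\mu(g)$ lies in our chart. Convexity in $h$ and in $y$ then gives
\[
 \cF(g)\ge c\|h-h(z,s)\|_{\cL}^2+\tfrac18(|z_+|^2-t^2)^2-O(2^{-J})
\]
for some $c>0$, which implies (3).
\end{proof}

\subsection{A symmetric power}
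Take $t=1/L$ and form the product of $L$ copies of this system. Let $V_0$ be its quotient by permutations of the coordinates, with masses and conductances added. Functions on $V_0$ are identified with symmetric functions. We keep the letters $\mu,\cL,\cR$ for the product, and set
\[
 F_z=g_z^{\otimes L},\qquad X_\pm=\frac1L\sum_{l=1}^Le^{\pm ix_l},\qquad Z_\pm(F)=\frac{\mu(F^2X_\pm)}{2\mu(F^2)}.
\]
Near $F_z$, we use the branch $\log F=\sum_l\log g_z(x_l)+\log(F/F_z)$. For real $\theta$, define the positive functional
\[
 \ell_\theta(F)=\frac1J\sum_x\bigl(1+\cos(x-\theta)\bigr)F(x,\dots,x).
\]
The purpose of the power is to make $\ell_\theta(F_{z(\phi)})$ vanish at complex $\phi$ for which $\Lambda(z(\phi))$ is still $O(2^{-J})$. The logarithmic singularities at these zeros will produce the high frequencies needed to cancel the barrier.

\begin{lem}\label{l-power}
If $L$ is a large enough absolute constant, the following hold for all large $J$.
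\begin{itemize}
\item[(1)] For $|z_\pm|\le4/L$, the function $F_z$ is a critical point of $\cR$ on $\{\mu(F)=1,\ Z(F)=z\}$, with value $L\Lambda(z)$. The Hessian there has a bounded inverse for $\|\cdot\|_{\cL}$, and it is positive definite if $z_-=\bar z_+$.
\item[(2)] There are $A_0\in[2.27,2.29]$ and $A_1\in[1.58,1.60]$ such that
\[
 \ell_\theta(\hat F_{z(\phi)})=A_0+A_1\cos(\theta-\phi)+O(2^{-J})\qquad\text{for }|\operatorname{Im}\phi|\le\log3.
\]
\end{itemize}
\end{lem}
\begin{proof}
The Euler--Lagrange equation for $g_z$ reads $((1-s)\cL+Y)g_z=0$. Up to an additive constant, $-Y$ is the sum of $\log g_z$ and $\frac12\nabla\Lambda(z)\cdot(e^{ix},e^{-ix})$. Since $\mu(Yg_z)=0$, we obtain $\|Y\|_\infty=O(1/L)$ and $\mu(Y)=O(1/L^2)$. Adding the equations over the coordinates shows that $F_z$ is a critical point of $\cR-L\nabla\Lambda(z)\cdot Z$. With $n=\mu(F_z^2)$, the quadratic term of this function at $F_z$ is
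\[
 \frac1n\Bigl[\Bigl\langle u,\Bigl((1-s)\cL-I+\sum_lY(x_l)\Bigr)u\Bigr\rangle+\frac{\langle u,F_z\rangle^2}n\Bigr].
\]
Let $\mu(u)=0$, and let $u_l$ be $u$ minus its average over $x_l$. Then $\sum_l\|u_l\|^2\le\|u\|_{\cL}^2$, and so
\[
 \sum_l|\mu(Y(x_l)u^2)|\le L|\mu(Y)|\|u\|^2+2\|Y\|_\infty\|u\|\sum_l\|u_l\|=O(L^{-1/2})\|u\|_{\cL}^2.
\]
Also $\|F_z-1\|^2=\mu(|g_z|^2)^L-1=O(1/L)$ and $\|F_z\|_\infty=O(1)$. Thus, as $L\to\infty$ and uniformly in $J$, the quadratic term is $\langle u,(\cL-I)u\rangle+o(1)\|u\|_{\cL}^2$. Since $\|F_z-1\|_4=o(1)$ and $\|\sqrt LX_\pm\|_4=O(1)$, we also have
\[
 \sqrt L\,dZ_\pm(u)=\frac{\sqrt L}n\mu\bigl(F_zu(X_\pm-2z_\pm)\bigr)=\mu(u\sqrt LX_\pm)+o(1)\|u\|.
\]
On symmetric functions orthogonal to $\one$ and $X_\pm$, the eigenvalues of $\cL$ are at least $2$, so $\cL-I\ge\cL/2$. This proves (1).

By rotation symmetry,
\[
 \hat F_{z(\phi)}(x,\dots,x)=G(x-\phi),\qquad G(y)=\hat F_{z(-y)}(0,\dots,0).
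\]
The function $G$ is even and real on $\mathbb R$. For large $L$, it is holomorphic in $|\operatorname{Im}y|\le\log6$ and bounded there independently of $J$. Let $A_j$ be its Fourier coefficients. In the sum defining $\ell_\theta$, only frequencies congruent to $0$ or $\pm1$ modulo $J$ survive, which gives the formula in (2). As $L\to\infty$, $G(y)\to e^{2\cos y}$ uniformly in $J$ and real $y$. Hence $A_0$ and $A_1$ tend to the Bessel values $I_0(2)=2.279\ldots$ and $I_1(2)=1.590\ldots$.
\end{proof}

\subsection{Cancelling the barrier}
Fix $L$ as above. Write
\[
 a(x)=A_0+A_1\cos x=\frac{A_1}{2\rho}(1+\rho e^{ix})(1+\rho e^{-ix}),\qquad0.39<\rho<0.42.
\]
Let $\Sigma$ be the strip $|\operatorname{Im}\phi|\le\log(1/\rho)-1/M$, and let $\Sigma'$ be the same strip with $1/(2M)$ in place of $1/M$. On $\Sigma'$, the real part of $a$ is at least a positive constant times $1/M$. If $R$ is periodic and holomorphic on $\Sigma$, its Fourier coefficients satisfy
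\begin{equation}\label{e-decay}
 |R^{\wedge}(j)|\le(\rho e^{1/M})^{|j|}\sup_\Sigma|R|.
\end{equation}

Put $\omega=M^4$. For bounded complex $u$ with real part at least of order $1/M$, let $\mathsf v(u)$ be the solution near $u$ of $\omega(\mathsf v-u)=\mathsf v\log\mathsf v$. Set $\Psi(u)=2\omega u\mathsf v-\omega\mathsf v^2+\mathsf v^2\log\mathsf v-\mathsf v^2/2$. Then
\[
 \mathsf v(u)=u+\omega^{-1}u\log u+O(\omega^{-2}\log M),\qquad\Psi(u)=\psi_\omega(u)+O(\omega^{-1}).
\]
Define $a_1=\mathsf v\circ a$ and $a_2=\Psi\circ a$. They are even, holomorphic on $\Sigma'$ and $O(M^4)$ there. For $p=1,2$, we claim that
\begin{equation}\label{e-lower}
 |a_p^\wedge(j)|\ge M^{-7}\rho^{|j|},\qquad|j|\le M.
\end{equation}
For $|j|>p$, this follows from Lemma \ref{l-coef}, with \eqref{e-decay} applied to the error terms. For $|j|\le p$, the leading terms $a$ and $\omega a^2$ dominate.

For $\beta\in\mathbb C^\Theta$, write $\beta*a_p(\phi)=M^{-2}\sum_\theta\beta_\theta a_p(\theta-\phi)$. Only multiples of $M^2$ occur as frequencies of $\one*a_p$, and $a_p$ is holomorphic on the wider strip $\Sigma'$. Hence
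\begin{equation}\label{e-mean}
 \one*a_p=a_p^\wedge(0)+O(M^4e^{-M/2})\qquad\text{on }\Sigma.
\end{equation}

\begin{lem}\label{l-cancel}
Let $p\in\{1,2\}$. Let $R(\beta,\phi)$ be holomorphic for $\|\beta\|_\infty<1$ and $\phi\in\Sigma$, periodic in $\phi$, real for real arguments, and bounded by $M^{-9}$. If $M$ is large, there is a real $\beta$ with $\|\beta\|_\infty\le\frac12$ such that $|\beta*a_p(\phi)+R(\beta,\phi)|\le2^{-M}$ for all real $\phi$.
\end{lem}
\begin{proof}
Set
\[
 T(\beta)_\theta=-\sum_{|j|\le M}\frac{R(\beta,\cdot)^\wedge(j)}{a_p^\wedge(j)}e^{ij\theta}.
\]
By \eqref{e-decay} and \eqref{e-lower}, $\|T(\beta)\|_\infty=O(1/M)$. By Cauchy's estimates, $T$ is a contraction of $\{\|\beta\|_\infty\le\frac12\}$, and it preserves real vectors. At its fixed point, $\beta*a_p+R(\beta,\cdot)$ has no frequency $|j|\le M$. This function is $O(M^4)$ on $\Sigma$, so it is $O(M^4\rho^M)$ on $\mathbb R$ by \eqref{e-decay}.
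\end{proof}

\begin{proof}[Proof of Proposition \ref{p-flat}]
Let $\epsilon=M^{-D}$, where the constant $D$ will be chosen large, and let $J=\lceil2D\log_2M\rceil$. Then $2^{-J}\le\epsilon^2$. Until $D$ is fixed, the exponents in $M^{O(1)}$ do not depend on $D$. Since $|V_0|\le J^L$, the norms we use on $V_0$ are equivalent up to such factors. Attach the functionals $\ell_\theta$, $\theta\in\Theta$, with rate $\omega$ and masses
\[
 w_\theta=\epsilon M^{-2}(1+\beta_\theta).
\]

\emph{Step 1: the critical value.} Let $\phi\in\Sigma$ and $\|\beta\|_\infty<1$. Let $F$ lie in a small complex ball of radius $M^{-O(1)}$ around $F_{z(\phi)}$. By Lemma \ref{l-power}(2), the real part of each $\ell_\theta(\hat F)$ is at least of order $1/M$. The equation \eqref{e-grad}$\,=0$, with $\|v\|^2$ read as $\sum w_\theta v_\theta^2$, is then solved by contraction. The solution is $v_\theta=\mathsf v(\ell_\theta(\hat F))+O(\epsilon)$, and the corresponding value of $\Phi$ is
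\[
 \Phi_\beta(F)=-\sum_\theta w_\theta\Psi(\ell_\theta(\hat F))+O(\omega\epsilon^2).
\]
It is holomorphic in $(\beta,F)$ and of size $O(\omega\epsilon)$. For real $F$ and real $\|\beta\|_\infty\le\frac12$, it is the minimum in Lemma \ref{l-light}.

Consider the slice
\[
 \Gamma_\phi=\{F:\mu(F)=1,\ Z_+(F)e^{-i\phi}=Z_-(F)e^{i\phi}\}.
\]
As coordinates on it, use the common value $y$ of the last two quantities, together with coordinates centered at $F_z$ on each fiber $\{Z=z\}$. At $F_{z(\phi)}$, Lemmas \ref{l-cycle}(2) and \ref{l-power}(1) show that $\cR$ and its gradient along $\Gamma_\phi$ are $O(2^{-J})$. The Hessian is block diagonal, because $F_z$ is critical on its fiber for every $z$. Its fiber block is invertible, and its $y$-entry is $4Lt^2p''(t^2)+O(2^{-J})$.

For large $D$, therefore, $\cR+\Phi_\beta$ has a locally unique critical point $F_{\beta,\phi}$ on $\Gamma_\phi$, within $M^{O(1)}\epsilon$ of $F_{z(\phi)}$. By uniqueness, it is holomorphic in $(\beta,\phi)$, periodic in $\phi$, and real for real arguments. The critical value is
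\[
 -\epsilon(\one+\beta)*a_2(\phi)+O(M^{O(1)}\epsilon^2).
\]
Add the constant $\epsilon a_2^\wedge(0)$ to the diagonal of $H$ on $V_0$. By \eqref{e-mean}, the critical value becomes $-\epsilon[\beta*a_2(\phi)+R(\beta,\phi)]$, where $|R|\le M^{O(1)}\epsilon\le M^{-9}$. Choose $\beta$ by Lemma \ref{l-cancel}. The critical value now has modulus at most $2^{-M}$ for every real $\phi$. Let $f_\phi$ be the normalization of the pair $(\hat F_{\beta,\phi},v)$.

\emph{Step 2: the functionals.} For $\theta\in\Theta$ and $\|\beta'\|_\infty<1$, set
\[
 q(f)=\ell_\theta(f)+\sqrt\epsilon M^{-2}\sum_{\theta'\in\Theta}(1+\beta'_{\theta'})f(\theta').
\]
Step 1, Lemma \ref{l-power}(2) and \eqref{e-mean} give, on $\Sigma$,
\[
 q(f_\phi)=a(\theta-\phi)+\sqrt\epsilon\bigl[a_1^\wedge(0)+\beta'*a_1(\phi)+O(M^{O(1)}\sqrt\epsilon)\bigr].
\]
Choose $\beta'$ by Lemma \ref{l-cancel}, and let $q_\theta=q/A$, where $A=A_0+A_1+\sqrt\epsilon a_1^\wedge(0)$. This functional is positive and satisfies the estimate in (3) with $b=A_1/A$. We have $q(\one)\le2\le A$. The ratio $q(x)/\mu(x)$ is at most $2J^L$ on $V_0$ and at most $3\epsilon^{-1/2}$ on $\Theta$. As $\epsilon/2\le\eta\le3\epsilon/2$, this proves (3).

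\emph{Step 3: the global bound.} Let $F$ be a unit function on $V_0$, and let $\mathcal G(F)$ be the minimum over $v$ of the full functional $\cF(F,v)$. We claim that
\begin{equation}\label{e-G}
 \mathcal G(F)\ge M^{-O(1)}\min_\phi\|F-\hat F_{\beta,\phi}\|^2-2^{-M}.
\end{equation}
For real $\phi$, the Hessian in Step 1 is positive definite. It stays above $M^{-O(1)}$ in a neighborhood of $F_{z(\phi)}$ whose radius is $M^{-O(1)}$. If $F$ is within a suitable distance $M^{-O(1)}$ of the circle $\{\hat F_{z(\phi)}\}$, then $F/\mu(F)$ lies in this neighborhood in $\Gamma_\phi$ for $\phi=\arg Z_+(F)$. In that case \eqref{e-G} follows from strong convexity. Otherwise, Lemma \ref{l-cycle}(3) and the symmetric case of Lemma \ref{l-prod} give $\cR(F)\ge M^{-O(1)}$. By \eqref{e-value}, $|\mathcal G(F)-\cR(F)|\le M^{O(1)}\epsilon$, so \eqref{e-G} holds again if $D$ is large. We now fix $D$.

Combine \eqref{e-G} with \eqref{e-convex} and the Lipschitz bound on $v(\cdot)$. For some $\phi$, we obtain
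\[
 \cF(F,v)\ge M^{-O(1)}\bigl\|(F,v)-(\hat F_{\beta,\phi},v(\hat F_{\beta,\phi}))\bigr\|^2-2^{-M}.
\]
Divide by $\|(F,v)\|^2\ge1$ and use $\|\hat f-\hat g\|\le2\|f-g\|/\|f\|$. This gives the inequality in (2), by continuity also for functions that vanish on $V_0$. The values of $f_\phi$ are close to those of $\hat F_{z(\phi)}$ on $V_0$ and to $a(\theta-\phi)$ on $\Theta$. So they lie between two positive constants.

\emph{Step 4: size and computation.} On $\Theta$ we have $H\one=\omega(1-\ell_\theta(\one))=0$. On $V_0$ we have $H\one\ge-Le_0-O(\omega\epsilon J^L)\ge-1$. The other claims in (1) are immediate from the construction.

All data are obtained from a bounded number of nested operations of two kinds. One is iterating a contraction of ratio at most $\frac12$. The other is taking a derivative, a circular average or a Fourier coefficient of a function holomorphic in a neighborhood of width $M^{-O(1)}$. The trapezoidal rule does the latter with an error exponentially small in the number of nodes divided by $M^{O(1)}$. Each operation loses at most $O(M)$ digits, and all dimensions are $M^{O(1)}$. This proves (4).
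\end{proof}

\section{Encoding cliques}\label{s-clique}
Let $G,N,\kappa$ be as in Theorem \ref{t-main}. Set
\[
 m=\lceil(\log N)^{1/4}\rceil,\quad M=m^8,\quad r=\Bigl\lceil\frac{4\log N}{\log m}\Bigr\rceil,\quad k=\kappa r,\quad d=\lceil4m^2\log m\rceil.
\]
The bound on $\kappa$ gives $k=O(\log N/\log\log\log N)$. With $B$ and $\Theta$ from Proposition \ref{p-flat}, it follows that
\begin{equation}\label{e-sizes}
 2^k=N^{o(1)},\qquad d^d=N^{o(1)},\qquad B^k\le N^{O(1)},\qquad|\Theta|^{2r}=N^{O(1)}.
\end{equation}
We call a quantity \emph{negligible} if it is eventually smaller than every power of $1/N$. Since $M\ge\log^2N$, the number $2^{-M}$ is negligible.

We work with $S_M^k$ and divide its coordinates into $\kappa$ blocks of length $r$. For $\phi\in\mathbb R^k$, put $F_\phi=\bigotimes_lf_{\phi_l}$. By Proposition \ref{p-flat} and Lemma \ref{l-prod}, every unit $F$ satisfies
\begin{equation}\label{e-torus}
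 \cF(F)\ge N^{-o(1)}\min_\phi\|F-F_\phi\|^2-k2^{-M},\qquad\text{while}\quad\cF(F_\phi)\le k2^{-M}.
\end{equation}

\subsection{A score on the torus}
Assign to each vertex $x$ of $G$ a word $\theta^x\in\Theta^r$ whose letters are multiples of $2\pi/m$, so that any two words differ in at least $r/2$ places. The greedy (Gilbert--Varshamov) choice does this in time $N^{O(1)}$. Indeed, each word excludes at most $2^rm^{r/2}\le m^{3r/4}$ words, and $m^{r/4}\ge N$.

For a pair $I$ of blocks and $\theta\in\Theta^{2r}$, let $X_{I,\theta}(\phi)\in(0,1]$ be the product of $\chi(\theta_l-\phi_l)$ over the $2r$ coordinates in $I$. Define
\[
 T(u)=\prod_{j=1}^d\frac{(1+j)u}{u+j},\qquad
 U(\phi)=\sum_I\sum_{(x,x')}T\bigl(X_{I,(\theta^x,\theta^{x'})}(\phi)\bigr),
\]
where $(x,x')$ runs over the ordered pairs of adjacent vertices.

\begin{lem}\label{l-score}
If $G$ has a clique of size $\kappa$, then $\max U\ge\binom\kappa2$. Otherwise $\max U\le\binom\kappa2-1+o(1)$.
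\end{lem}
\begin{proof}
We have $T(1)=1$ and $0\le T(u)\le\min\{1,(d+1)u^d\}$ on $[0,1]$. Placing the words of a clique in the blocks proves the first claim.

Now fix $\phi$. Say that a vertex $x$ is close in a block if fewer than $r/4$ letters of $\theta^x$ are at distance at least $\pi/m$ from the corresponding phases. Each block has at most one close vertex. At distance at least $\pi/m$ we have $\chi\le e^{-1/m^2}$. So a term of $U$ is at most $(d+1)e^{-dr/(4m^2)}\le(d+1)N^{-4}$, unless both of its vertices are close in their blocks. Each $I$ has at most one exceptional term. If there is no clique of size $\kappa$, some $I$ has none.
\end{proof}

\subsection{Realizing the score by light states}
Let $q_*$ be the average of the $q_\theta$, and put $u_*=q_*^{\otimes k}$. Let $u_{I,\theta}$ be $(1-b)^{2r}$ times the tensor product of the $q_{\theta_l}$ on the coordinates in $I$ and of $q_*$ on the others. Put $h=N^{-3}$. For $y=(I,\theta,j,i)$ with $\theta\in\Theta^{2r}$, $1\le j\le d$ and $0\le i\le3$, define
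\[
 q_y=\frac{u_{I,\theta}+(j+ih)u_*}{d+2}.
\]
Let $Y$ be the set of these indices. The $q_y$ are positive functionals with $q_y(\one)\le1$ and norm at most $(2B)^k$. By Proposition \ref{p-flat}(3), up to a negligible error,
\begin{equation}\label{e-ideal}
 q_y(F_\phi)=\sigma\bigl(X_{I,\theta}(\phi)+j+ih\bigr),\qquad\sigma=\frac{(1-b)^k}{d+2}=N^{-o(1)}.
\end{equation}

Write $T(u)=(d+1)!+\sum_j\gamma_j/(u+j)$. Then $|\gamma_j|\le d^{3d}=N^{o(1)}$. If $\theta=(\theta^x,\theta^{x'})$ with $x,x'$ adjacent, set
\[
 \beta_y=(-1)^{3-i}\binom3i\frac{\gamma_j}{2\sigma^2h^3},
\]
and otherwise set $\beta_y=0$. Then $|\beta_y|\le N^{9+o(1)}$, so the numbers $n_y=N^{10}+\beta_y$ are at least $1$. By \eqref{e-sizes}, there is a constant $C_1\ge1$ such that $\sum_yn_y$ and $(2B)^k$ are at most $N^{C_1}$. From now on, let $\omega=N^{6C_1}$ and
\[
 \mathcal U(F)=\sum_yn_y\psi_\omega(q_y(F)).
\]

\begin{lem}\label{l-real}
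There is a number $U_0$, computable in time $N^{O(1)}$, such that $\mathcal U(F_\phi)=U(\phi)+U_0+o(1)$ uniformly in $\phi$.
\end{lem}
\begin{proof}
We may use \eqref{e-ideal} as an equality. Third differences annihilate quadratic polynomials, and $\psi_\omega'''(u)=2/u$. Hence, for $X\ge0$,
\[
 \frac1{2\sigma^2h^3}\sum_{i=0}^3(-1)^{3-i}\binom3i\psi_\omega\bigl(\sigma(X+j+ih)\bigr)=\frac1{X+j}+O(h).
\]
The terms with $\beta_y$ thus contribute $U(\phi)$, a constant, and an error $N^{2+o(1)}h=o(1)$.

In the terms with $N^{10}$, the sum runs over all $\theta\in\Theta^{2r}$. In each variable $\theta_l$, the summand is holomorphic and $N^{O(1)}$ in a fixed strip on which $\operatorname{Re}\chi>0$. Replace the averages over $\Theta$ by averages over the circle, one variable at a time. The total error is $N^{O(1)}e^{-cM^2}$ for some $c>0$, which is negligible. The resulting integral does not depend on $\phi$. We find $U_0$ by evaluating both $U$ and the expression given by \eqref{e-ideal} at $\phi=0$.
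\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{t-main}]
Choose $C_2$ so that $N^{C_2}$ bounds $|U_0|+\kappa^2$ and, on unit functions, both $|\mathcal U|$ and its Lipschitz constant. Let $\delta=N^{-C_3}$, where $C_3$ is large in terms of $C_1$ and $C_2$. Add the constant $\delta(U_0+\binom\kappa2-\frac12)$ to the diagonal of $S_M^k$. Then attach the $q_y$ with masses $\delta n_y$ and rate $\omega$. Let $\cF'$ be the functional of the new system, and keep $\cF$ for that of $S_M^k$. By Lemma \ref{l-light}, each unit $F$ on $V^k$ satisfies $\|v(F)\|\le1$ and
\begin{equation}\label{e-final}
 \min_v\cF'(F,v)=\cF(F)+\delta\Bigl[\binom\kappa2-\frac12+U_0-\mathcal U(F)+o(1)\Bigr].
\end{equation}

This system is too large, so we truncate it. Let $R$ be the integer with $\eta^{R+1}\le\delta^{3/2}<\eta^R$. Let $\Omega\subset V^k$ consist of the points with at most $R$ coordinates in $\Theta$. Define $S$ by restricting the measure and the matrix to $\Omega\cup Y$. Its functional is $\cF'$, evaluated on functions that vanish elsewhere.

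\emph{Suppose that $G$ has no clique of size $\kappa$.} If $F$ is within $N^{-C_2-1}$ of some $F_\phi$, then \eqref{e-torus} and Lemmas \ref{l-score} and \ref{l-real} show that \eqref{e-final} is at least $\delta/3$. Otherwise $\cF(F)\ge N^{-2C_2-3}$. This dominates the second term of \eqref{e-final}, which is $O(\delta N^{C_2})$, and the same bound follows. By \eqref{e-convex},
\[
 \cF'(F,v)\ge\frac\delta3+\frac\omega2\|v-v(F)\|^2\ge\frac\delta9(1+\|v\|^2).
\]
By homogeneity and continuity, $e(S)\ge\delta/9$.

\emph{Suppose that $G$ has such a clique.} Take $\phi$ with $U(\phi)\ge\binom\kappa2$, and let $F^{\rm out}$ be the part of $F_\phi$ outside $\Omega$. Then
\[
 \|F^{\rm out}\|^2\le(2C_0^2)^k\eta^{R+1}\le N^{o(1)}\delta^{3/2}.
\]
By Proposition \ref{p-flat}(1) and (2), the matrix $H$ of $S_M^k$ has norm $N^{o(1)}$. Moreover, $|HF_\phi|\le N^{o(1)}F_\phi$ and $|\log F_\phi|=O(k)$ pointwise. So removing $F^{\rm out}$ and normalizing changes $\cF$ by at most $N^{o(1)}\|F^{\rm out}\|^2=o(\delta)$. It changes $\mathcal U$ by $O(N^{C_2}\|F^{\rm out}\|)=o(1)$. For the resulting function, \eqref{e-final} is at most $-\delta/3$. Hence $e(S)\le-\delta/6$.

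It remains to check the other hypotheses of Lemma \ref{l-chain}. The total mass is at most $(1+\eta)^k+\delta N^{C_1}\le2$. Points of $Y$ have mass at least $\delta$. Points of $\Omega$ have mass at least $B^{-k}\eta^{3R}\ge N^{-O(1)}$, by \eqref{e-sizes}. In particular, $S$ has $N^{O(1)}$ states. On $\Omega$, Proposition \ref{p-flat}(3) gives
\[
 \omega\sum_y\delta n_y\frac{q_y(x)}{\mu(x)}\le\omega\delta N^{C_1}B^k\eta^{-R/2}\le N^{8C_1}\delta^{1/4}\le1.
\]
Thus all matrix entries of $S$ are at most $N^{O(1)}$ in modulus. Restriction can only increase the row sums. They are therefore at least $-k-2$ on $\Omega$, and at least $\omega(1-q_y(\one))\ge0$ on $Y$. By Proposition \ref{p-flat}(4), the data of $S$ can be computed to the required precision in time $N^{O(1)}$, without forming $V^k$. Lemma \ref{l-chain} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-main}]
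The construction gives $\lambda$ explicitly. So either algorithm distinguishes the two cases of Theorem \ref{t-main} in time $N^{O(1)}$, with $\epsilon=N^{-C}/3$ in case (1). If $\kappa\ge2$ and the theorem does not apply, then $N$ is bounded by a computable function of $\kappa$, and exhaustive search suffices. Cliques could thus be detected in time $h(\kappa)N^{O(1)}$.
\end{proof}

\begin{rem}
For birth and death chains, $\alpha$ can be found within a factor $1+\epsilon$ in time $(|\nu|/\epsilon)^{O(1)}$. Note that $\alpha\ge|\nu|^{-O(1)}$ \cite{DS96}. Compute $\lambda$ as in \cite{CS14}. For $\tau\le\lambda/2$, consider the minimum of $\cE(f,f)-\tau\Ent_\pi(f^2)$ over $f\ge0$ with $\pi(f^2)=1$. It is $0$ if $\alpha\ge\tau$. When $\|f-1\|_\infty\le\epsilon$, we have $\Ent_\pi(f^2)=(2+O(\epsilon))\Var_\pi(f)$. So if $\alpha\le(1-C\epsilon)\tau$ with $C$ large, nearly extremal functions have $\|f-1\|_\infty>\epsilon$, and the minimum is at most $-(\epsilon/|\nu|)^{O(1)}$. A grid of mesh $(\epsilon/|\nu|)^{O(1)}$ distinguishes these cases. It can be searched by dynamic programming along the path, recording the current value of $f$ and the partial sum of $\pi f^2$. Bisection in $\tau$ then gives $\alpha$.
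\end{rem}

\appendix

\section{Two Fourier estimates}
The first lemma follows the argument of Frank and Ivanisvili \cite{FI26}, keeping the room that it leaves on long cycles.

\begin{lem}\label{l-FI}
Let $J\ge20$. For a unit function $g$ on the $J$-cycle, put $E=\langle g,\cL g\rangle$. Then
\[
 E-\tfrac12\Ent_\mu(g^2)\ge\frac{E^2}{15(1+E)}.
\]
\end{lem}
\begin{proof}
Write $g=1-\sigma+u$ with $\mu(u)=0$. Write $u=u_1+h$, where $u_1$ is the projection of $u$ onto $e^{\pm ix}$. Put $v=\|u\|^2=2\sigma-\sigma^2\le1$ and $Q=E-v=\langle h,(\cL-I)h\rangle$. The fourth derivative of $x^2\log x$ is negative, so
\[
 x^2\log x\le\tfrac12(x^2-1)+(x-1)^2+\tfrac13(x-1)^3.
\]
Integrating this gives
\[
 E-\tfrac12\Ent_\mu(g^2)\ge Q+\sigma^2(1-\tfrac23\sigma)-\tfrac13\mu(u^3)\ge Q+\tfrac14v^2-\tfrac13\mu(u^3).
\]
We have $\|h\|^2\le Q/(\lambda_2-1)\le Q/2.9$. The identity
$\sum_{j=2}^{J-2}(\lambda_j-1)^{-1}=\frac32-\frac12\tan^2(\pi/J)$ from \cite{FI26} gives $\|h\|_\infty^2\le\frac32Q$. Also $\mu(u_1^3)=0$, $\|u_1\|_\infty\le\sqrt2\|u_1\|$ and $\|u_1^2-\mu(u_1^2)\|=\|u_1\|^2/\sqrt2$. Therefore
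\begin{align*}
 \tfrac13\mu(u^3)&\le\tfrac1{\sqrt2}\|u_1\|^2\|h\|+\sqrt2\|u_1\|\|h\|^2+\tfrac13\|h\|_\infty\|h\|^2\\
 &\le\frac Q4+\frac{v^2}{5.8}+(0.49\|u_1\|+0.24\|h\|)Q\le0.8Q+\frac{v^2}{5.8}.
\end{align*}
The left side in the lemma is thus at least $Q/5+v^2/15$. Finally, $E^2/(1+E)\le3Q+v^2$.
\end{proof}

\begin{lem}\label{l-coef}
Let $a(x)=c\,|1+\rho e^{ix}|^2$ with $c>0$ and $0<\rho<1$. For $p\in\{1,2\}$ and $j>p$,
\[
 |(a^p\log a)^\wedge(j)|\ge c^p(1-\rho^2)^p\rho^jj^{-p-1}.
\]
\end{lem}
\begin{proof}
Only the summand $\log(1+\rho e^{ix})$ of $\log a$ contributes to frequencies $j>p$. Its coefficient at frequency $l\ge1$ is $-\int_0^1(-\rho t)^l\,dt/t$. Multiplying by $a^p$, we obtain
\[
 (a^p\log a)^\wedge(j)=-c^p(-\rho)^j\int_0^1t^{j-1}(1-1/t)^p(1-\rho^2t)^p\,dt.
\]
The integrand has constant sign, and
\[
 \int_0^1t^{j-p-1}(1-t)^p\,dt=\frac{p!}{j(j-1)\cdots(j-p)}\ge j^{-p-1}.\qedhere
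\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBH12}
B.~Barak, F.~G.~S.~L. Brand\~ao, A.~W. Harrow, J.~A. Kelner, D.~Steurer and Y.~Zhou.
\newblock Hypercontractivity, sum-of-squares proofs, and their applications.
\newblock arXiv:1205.4484, 2012.

\bibitem{BGG18}
V.~Bhattiprolu, M.~Ghosh, V.~Guruswami, E.~Lee and M.~Tulsiani.
\newblock Inapproximability of matrix $p\to q$ norms.
\newblock arXiv:1802.07425, 2018.

\bibitem{CLS08}
G.-Y. Chen, W.-W. Liu and L.~Saloff-Coste.
\newblock The logarithmic Sobolev constant of some finite Markov chains.
\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 17(2):239--290, 2008.

\bibitem{CS14}
G.-Y. Chen and L.~Saloff-Coste.
\newblock Spectral computations for birth and death chains.
\newblock {\em Stochastic Process. Appl.}, 124:848--882, 2014.

\bibitem{CSh03}
G.-Y. Chen and Y.-C. Sheu.
\newblock On the log-Sobolev constant for the simple random walk on the $n$-cycle: the even cases.
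\newblock {\em J. Funct. Anal.}, 202:473--485, 2003.

\bibitem{DS96}
P.~Diaconis and L.~Saloff-Coste.
\newblock Logarithmic Sobolev inequalities for finite Markov chains.
\newblock {\em Ann. Appl. Probab.}, 6(3):695--750, 1996.

\bibitem{DK06}
S.~V. Dmitriev, P.~G. Kevrekidis, A.~A. Sukhorukov, N.~Yoshikawa and S.~Takeno.
\newblock Discrete nonlinear Schr\"odinger equations free of the Peierls--Nabarro potential.
\newblock arXiv:nlin/0603047, 2006.

\bibitem{DF95}
R.~G. Downey and M.~R. Fellows.
\newblock Fixed-parameter tractability and completeness II: On completeness for W[1].
\newblock {\em Theoret. Comput. Sci.}, 141:109--131, 1995.

\bibitem{FF24}
O.~Faust and H.~Fawzi.
\newblock Sum-of-squares proofs of logarithmic Sobolev inequalities on finite Markov chains.
\newblock {\em IEEE Trans. Inform. Theory}, 70, 2024. arXiv:2101.04988.

\bibitem{FI26}
R.~L. Frank and P.~Ivanisvili.
\newblock The sharp log Sobolev inequality on finite cycles.
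\newblock arXiv:2605.29035, 2026.

\bibitem{GHT20}
A.~Gautier, M.~Hein and F.~Tudisco.
\newblock Computing the norm of nonnegative matrices and the log-Sobolev constant of Markov chains.
\newblock arXiv:2002.02447, 2020.

\bibitem{G75}
L.~Gross.
\newblock Logarithmic Sobolev inequalities.
\newblock {\em Amer. J. Math.}, 97(4):1061--1083, 1975.

\bibitem{MIT26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch.
\newblock ETH is dead, long live SH.
\newblock arXiv:2611.02650, 2026.

\bibitem{SC97}
L.~Saloff-Coste.
\newblock Lectures on finite Markov chains.
\newblock In {\em Lectures on probability theory and statistics (Saint-Flour, 1996)}, volume 1665 of {\em Lecture Notes in Math.}, pages 301--413. Springer, Berlin, 1997.

\end{thebibliography}

\end{document}
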